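\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\sub}{\subseteq}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\pcf}{\operatorname{pcf}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\chang}{\twoheadrightarrow}

\begin{document}

\title{Kurepa families and narrow scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We construct cofinal $\lambda$-Kurepa families without assuming
  $\lambda^{<\lambda}=\lambda$. In ZFC there is a cofinal
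  $\aleph_3$-Kurepa family on $\aleph_\omega$, and for weakly
  inaccessible $\lambda$ there is a cofinal $\lambda$-Kurepa family on
  every cardinal in $[\lambda,\lambda^{+\lambda})$. Martin's Maximum
  gives the latter conclusion for $\lambda=\aleph_1$. This answers a
  question of Basak, Casarosa, Lambie-Hanson, Marun, Veli\v{c}kovi\'c
  and Vignati in these cases. We do not decide the case
  $\lambda=\aleph_1$ in ZFC, but we determine what a counterexample
  would require.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda\leq\theta$ be infinite cardinals. A family
$\K\sub[\theta]^\lambda$ is a \emph{$\lambda$-Kurepa family on
$\theta$} if
$$|\{K\cap x:K\in\K\}|\leq\lambda\quad\text{for all }x\in[\theta]^\lambda.$$
It is \emph{cofinal} if every $x\in[\theta]^\lambda$ is contained in
one of its members. It is \emph{stationary} if for every
$F:\theta^{<\omega}\to\theta$ some member contains $\lambda$ and is
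closed under $F$. Stationary families are cofinal.

Call $\lambda$ \emph{$\mu$-critical} if
$\cf([\lambda]^\mu,\sub)>\lambda$ and $\lambda$ is $\sigma^+$ or
$\sigma^{++}$ for some singular $\sigma$ of cofinality at most $\mu$.
Our first result is a theorem of ZFC:

\setcounter{thm}{10}
\begin{thm}
  Let $\lambda$ be regular, $\theta=\lambda^{+\eta}$ and
  $\mu=|\eta|+\aleph_0$. If $\mu^{+3}\leq\lambda$ and $\lambda$ is not
  $\mu$-critical, then there is a stationary $\lambda$-Kurepa family
  on $\theta$.
\end{thm}

So $\aleph_\omega$ always carries a stationary $\aleph_3$-Kurepa
family, whatever the size of the continuum. In Section \ref{sec:mm} we
come down to $\aleph_1$ with the help of Martin's Maximum:

\setcounter{thm}{13}
\begin{thm}
  Under $\MM$, every uncountable cardinal $\theta<\aleph_{\omega_1}$
  carries a stationary $\aleph_1$-Kurepa family.
\end{thm}

Section \ref{sec:rest} shows that the same conclusion can fail at
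$\aleph_\omega$ only for one of two reasons:

\begin{thm}
  Let $A=\{\aleph_n:2\leq n<\omega\}$. If there is no cofinal
  $\aleph_1$-Kurepa family on $\aleph_\omega$, then either
  $|\pcf(A)|\geq\aleph_2$, or there is $\nu\in\pcf(A)$ such that every
  scale for $\nu$ has stationarily many bad points of cofinality
  $\omega_2$.
\end{thm}
\setcounter{thm}{0}

The classical case is $\lambda=\aleph_0$. Todorcevic constructed
cofinal $\aleph_0$-Kurepa families on each $\aleph_n$ in ZFC, and on
larger cardinals from square principles \cite[Section 7.6]{walks}. On
$\aleph_\omega$ there are none if
$(\aleph_{\omega+1},\aleph_\omega)\chang(\aleph_1,\aleph_0)$ holds,
which is consistent by \cite{lms}. For larger $\lambda$ the following
is known from \cite[Corollary 3.16]{bclmvv}:

\begin{thm}\label{known}
  If $\lambda^{<\lambda}=\lambda$, then every cardinal
  $\theta\in[\lambda,\lambda^{+\lambda})$ carries a cofinal
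  $\lambda$-Kurepa family.
\end{thm}

The authors of \cite{bclmvv} ask in their Section 5 whether the
hypothesis can be dropped:

\begin{question}\label{question}
  Does every cardinal $\theta\in[\lambda,\lambda^{+\lambda})$ carry a
  cofinal $\lambda$-Kurepa family? In particular, is there a cofinal
  $\aleph_1$-Kurepa family on $\aleph_\omega$?
\end{question}

Theorem \ref{zfc} answers Question \ref{question} positively for
weakly inaccessible $\lambda$. For most other regular $\lambda$ it
does so on an initial segment of the interval that reaches past
$\lambda^{+\omega}$. Theorem \ref{mm} answers the question for
$\lambda=\aleph_1$ under $\MM$, where $2^{\aleph_0}=\aleph_2$ and
Theorem \ref{known} does not apply. These results fall short of a
complete answer. In particular, we do not know if ZFC proves that
$\aleph_\omega$ carries a cofinal $\aleph_1$-Kurepa family or a
cofinal $\aleph_2$-Kurepa family.

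All our families are stationary, which has no counterpart at
$\lambda=\aleph_0$. Jakob and Krueger \cite{jk} showed that even under
CH there may be no stationary $\aleph_0$-Kurepa family on $\aleph_2$,
and by their results together with \cite{fk} there is none under
$\MM$.

The closest earlier results that avoid cardinal arithmetic concern
sparse families. Kojman, Milovich and Spadaro \cite{kms} used Shelah's
pcf theory to obtain in ZFC a cofinal subfamily of
$[\aleph_\omega]^{\aleph_0}$ in which any $\aleph_4$ members have a
union of size $\aleph_4$. Sharon and Viale \cite{sv} used stationary
reflection to refute
$(\aleph_{\omega+1},\aleph_\omega)\chang(\aleph_2,\aleph_1)$ under
$\MM$. Sparseness limits the number of members that are contained in a
small set, whereas we have to limit the number of all traces on it.

Our families consist of elementary submodels. It is well known that an
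internally approachable model is determined below $\theta$ by finitely
many ordinals; see \cite[Section 5]{am} and the theory of tight
structures in \cite{cfm}. To count traces we need the same for the
intersection of two such models, and it is not clear that this
intersection is approachable or tight. We isolate two closure
properties that pass to intersections and still suffice. Approachable
models have both of them if the relevant scales are \emph{narrow}.
Narrowness is then obtained from Shelah's theorem on exact upper
bounds, and from an adaptation of the reflection argument of
\cite{sv}.

\smallskip
We assume familiarity with pcf theory as presented in \cite{am}. If $J$
is a proper ideal on a set $B$ and $f,g$ are ordinal valued functions
on $B$, then $f<_Jg$ means that $\{a:f(a)\geq g(a)\}\in J$. A function
$g$ is an \emph{exact upper bound} of a $<_J$-increasing sequence
$\langle f_\beta:\beta<\alpha\rangle$ of limit length if
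$f_\beta<_Jg$ for all $\beta<\alpha$, and every $h<_Jg$ satisfies
$h<_Jf_\beta$ for some $\beta<\alpha$. Exact upper bounds are unique
modulo $J$. We write $\lambda^{+\eta}$ for the $\eta$th cardinal above
$\lambda$.

\section{Narrow scales}\label{sec:narrow}

Until the end of Section \ref{sec:mm}, $\lambda$ is a regular
uncountable cardinal, $0<\eta<\lambda$, and
$$\theta=\lambda^{+\eta},\qquad
A=\{\lambda^{+\xi+1}:\xi<\eta\},\qquad \mu=|\eta|+\aleph_0.$$
Thus $A$ is the set of regular cardinals in $(\lambda,\theta]$, and
$|A|\leq\mu<\lambda<\min A$. The omitted case $\theta=\lambda$ of our
theorems is witnessed by the family $\{\lambda\}$.

We use the following theorems of Shelah \cite{shelah}; proofs can be
found in \cite{am}. Let $J_{<\nu}$ be the ideal of all $X\sub A$ with
$\pcf(X)\sub\nu$.
\begin{enumerate}
\item[(P1)] If $X\sub A$ is nonempty, then $\pcf(X)$ has a maximum.
\item[(P2)] For every $\nu\in\pcf(A)$ there is $B_\nu\sub A$ with
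  $B_\nu\notin J_{<\nu}$ such that $X\setminus B_\nu\in J_{<\nu}$
  whenever $\max\pcf(X)=\nu$. The product $\prod B_\nu$ has true
  cofinality $\nu$ modulo
  $J_\nu=J_{<\nu}\cap\mathcal{P}(B_\nu)$.
\item[(P3)] $|\pcf(A)|\leq 2^\mu$. Since $A$ is an interval of regular
  cardinals, also $|\pcf(A)|\leq\mu^{+3}$.
\end{enumerate}
Fix the sets $B_\nu$. A \emph{scale for $\nu$} is a sequence
$f=\langle f_\alpha:\alpha<\nu\rangle$ that is increasing and cofinal
in $(\prod B_\nu,<_{J_\nu})$. It is \emph{obedient} if for all
$\delta<\nu$ with $\mu<\cf(\delta)\leq\lambda$ and all $a\in B_\nu$,
\begin{equation}\label{obedient}
  f_\delta(a)=\min\Big\{\sup_{\beta\in C}f_\beta(a):
  C\text{ is club in }\delta\Big\}.
\end{equation}
This is the minimal obedience of \cite[Section 5]{am}, required at
several cofinalities at once.

\begin{lemma}\label{exist}
  Every $\nu\in\pcf(A)$ has an obedient scale. If $f$ is obedient and
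  $\delta<\nu$ satisfies $\mu<\cf(\delta)\leq\lambda$, then there is a
  club $C_\delta\sub\delta$ such that $f_\beta(a)\leq f_\delta(a)$ for
  all $\beta\in C_\delta$ and all $a\in B_\nu$.
\end{lemma}
\begin{proof}
  For the second statement, choose for each $a$ a club that attains
  the minimum in (\ref{obedient}) and intersect these at most $\mu$
  clubs.

  For the first, take any scale $\langle g_\alpha:\alpha<\nu\rangle$
  and define $f_\delta$ by recursion. If
  $\mu<\cf(\delta)\leq\lambda$, use (\ref{obedient}). The values are
  below $a$ because $a$ is regular and larger than $\lambda$. The club
  $C_\delta$ exists as above and shows that
  $f_\beta<_{J_\nu}f_\delta$ for all $\beta<\delta$. At every other
  $\delta$, choose $f_\delta$ above $g_\delta$ and above all earlier
  $f_\beta$ modulo $J_\nu$.
\end{proof}

Let $f$ be a scale for $\nu$. For $y\in\prod B_\nu$ let $\rk_f(y)$ be
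the least $\alpha<\nu$ with $y<_{J_\nu}f_\alpha$. For a set $b$ of
ordinals let
$$\Gamma_f(b)=\Big\{\rk_f(y):y\in\prod B_\nu\text{ and }\ran(y)\sub b\Big\}.$$
We call $f$ \emph{narrow} if $|\Gamma_f(b)|\leq\lambda$ whenever
$|b|\leq\lambda$. An ordinal $\alpha\leq\nu$ of cofinality $\lambda^+$
is \emph{good} for $f$ if $f\restriction\alpha$ has an exact upper
bound $g$ with $\cf(g(a))>\lambda$ for all $a\in B_\nu$. Otherwise it
is \emph{bad}. These are the usual notions for points of cofinality
$\lambda^+$.

\begin{lemma}\label{criteria}
  Each of the following implies that a scale $f$ for $\nu$ is narrow.
  \begin{enumerate}
  \item $\Gamma_f(b)\cap\alpha$ is bounded in $\alpha$ whenever
    $|b|\leq\lambda$ and $\alpha\leq\nu$ has cofinality $\lambda^+$.
  \item Every $\alpha<\nu$ of cofinality $\lambda^+$ is good for $f$.
  \item $\lambda^\mu=\lambda$.
  \end{enumerate}
\end{lemma}
\begin{proof}
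  If $|\Gamma_f(b)|>\lambda$, then the supremum of the first
  $\lambda^+$ elements of $\Gamma_f(b)$ violates (1). Under (3) there
  are at most $\lambda$ functions from $B_\nu$ into $b$.

  We show that (2) implies (1). Let $b$ and $\alpha$ be as in (1), and
  let $g$ witness that $\alpha$ is good. If $\alpha=\nu$, the identity
  on $B_\nu$ is such a $g$. Put $h(a)=\sup(b\cap g(a))$. Then
  $h(a)<g(a)$ for all $a$, so $h<_{J_\nu}f_\beta$ for some
  $\beta<\alpha$. Suppose that $\ran(y)\sub b$ and $\rk_f(y)<\alpha$.
  Then $y<_{J_\nu}g$, so $y(a)\leq h(a)$ for almost all $a$. Hence
  $\rk_f(y)\leq\beta$.
\end{proof}

\section{Closed submodels}\label{sec:closed}

Assume in this section that $|\pcf(A)|\leq\lambda$ and that every
$\nu\in\pcf(A)$ has an obedient narrow scale $f^\nu$. We write
$\rk_\nu$ and $\Gamma_\nu$ for the associated functions. Fix a
sufficiently large regular $\Omega$ and a well-ordering $<^*$ of
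$H_\Omega$, and let
$$\mathfrak{A}=\big(H_\Omega,\in,<^*,\lambda,\theta,
\langle(B_\nu,f^\nu):\nu\in\pcf(A)\rangle\big).$$
If $N\prec\mathfrak{A}$ and $\lambda\sub N$, then every element of $N$
of size at most $\lambda$ is a subset of $N$. In particular
$A\sub\pcf(A)\sub N$.

Call $N\prec\mathfrak{A}$ \emph{closed} if $|N|=\lambda\sub N$ and
\begin{enumerate}
\item[(C1)] $\sup z\in N$ for every set of ordinals $z\sub N$ with
  $|z|<\lambda$,
\item[(C2)] $\rk_\nu(y)\in N$ for every $\nu\in\pcf(A)$ and every
  $y\in\prod B_\nu$ with $\ran(y)\sub N$.
\end{enumerate}
Neither $z$ nor $y$ is required to be an element of $N$.

\begin{lemma}\label{basic}
  \begin{enumerate}
  \item The intersection of two closed models is closed.
  \item Every $x\sub H_\Omega$ of size at most $\lambda$ is contained
    in a closed model.
  \item If $N$ is closed and $\nu\in\pcf(A)$, then
    $\delta=\sup(N\cap\nu)$ is an ordinal below $\nu$ of cofinality
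    $\lambda$, and some club of $\delta$ is a subset of $N$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) The structure $\mathfrak{A}$ has definable Skolem functions, so
  the intersection is elementary. It contains $\lambda$, and (C1) and
  (C2) clearly pass to it.

  (2) Choose models $M_i\prec\mathfrak{A}$ of size $\lambda$ for
  $i<\lambda$ such that $x\cup\lambda\sub M_0$, and
  $M_j\cup\{M_j\}\sub M_i$ whenever $j<i$. Let $N$ be their union.
  Since $\lambda$ is regular, any set of fewer than $\lambda$ ordinals
  of $N$ is contained in $b=M_i\cap\Omega$ for some $i$. Note that
  $b\in N$ and $|b|=\lambda$.

  The set of suprema of subsets of $b$ is an element of $N$ of size
  $\lambda$, hence a subset of $N$. This gives (C1). The set
  $\Gamma_\nu(b)$ is also an element of $N$. By narrowness it has size
  at most $\lambda$, so it is a subset of $N$. As
  $|\ran(y)|\leq\mu<\lambda$ for $y\in\prod B_\nu$, this gives (C2).

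  (3) We have $\delta<\nu$ because $\nu$ is regular and larger than
  $|N|$. Since $N\cap\nu$ has no largest element, $\delta\notin N$. So
  $\cf(\delta)=\lambda$ by (C1). Take an increasing $\lambda$-sequence
  from $N$ that is cofinal in $\delta$. By (C1) its closure in
  $\delta$ is contained in $N$.
\end{proof}

For closed $N$ and $a\in A$ let $\ch_N(a)=\sup(N\cap a)$. The next
lemma is standard.

\begin{lemma}\label{determined}
  If $N$ and $N'$ are closed and $\ch_N=\ch_{N'}$, then
  $N\cap\theta=N'\cap\theta$.
\end{lemma}
\begin{proof}
  We show $N\cap\kappa=N'\cap\kappa$ by induction on cardinals
  $\kappa\in[\lambda,\theta]$. This is clear for $\kappa=\lambda$ and
  at limit steps. Suppose it holds for some $\kappa<\theta$, and let
  $\delta=\ch_N(\kappa^+)$. By Lemma \ref{basic}(3), $N\cap N'$
  contains a club of $\delta$. For nonzero
  $\gamma\in N\cap N'\cap\delta$, the $<^*$-least surjection
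  $e:\kappa\to\gamma$ belongs to both models. Therefore
  $$N\cap\gamma=e[N\cap\kappa]=e[N'\cap\kappa]=N'\cap\gamma.$$
  These $\gamma$ are cofinal in $\delta$, so
  $N\cap\kappa^+=N'\cap\kappa^+$.
\end{proof}

In the usual analysis of $\ch_N$, one covers a function into $N$ by an
element of $N$. Here (C2) takes over that role.

\begin{lemma}\label{finite}
  Let $N$ be closed and put $\delta_\nu=\sup(N\cap\nu)$ for
  $\nu\in\pcf(A)$. There is a finite $s\sub\pcf(A)$ such that for all
  $a\in A$,
  $$\ch_N(a)=\max\{f^\nu_{\delta_\nu}(a):\nu\in s\text{ and }a\in B_\nu\}.$$
\end{lemma}
\begin{proof}
  Fix $\nu\in\pcf(A)$, and write $f=f^\nu$ and $\delta=\delta_\nu$. By
  Lemma \ref{basic}(3), $\cf(\delta)=\lambda$ and there is a club
  $C\sub\delta$ with $C\sub N$. For $\beta\in C$ and $a\in B_\nu$ we
  have $f_\beta(a)\in N\cap a$. So (\ref{obedient}) gives
  \begin{equation}\label{upper}
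    f_\delta(a)\leq\ch_N(a)\quad\text{for all }a\in B_\nu.
  \end{equation}

  Let $Z_\nu=\{a\in B_\nu:f_\delta(a)<\ch_N(a)\}$. We check that
  $Z_\nu\in J_\nu$. For $a\in Z_\nu$ let $y(a)$ be the least ordinal
  in $N$ that is at least $f_\delta(a)$, and put $y(a)=0$ for the
  other $a\in B_\nu$. Then $y\in\prod B_\nu$ and $\ran(y)\sub N$. By
  (C2), $\beta=\rk_\nu(y)$ is in $N\cap\nu$, so $\beta<\delta$. Thus
  $$y<_{J_\nu}f_\beta<_{J_\nu}f_\delta.$$
  Since $y(a)\geq f_\delta(a)$ on $Z_\nu$, it follows that
  $Z_\nu\in J_\nu$.

  Now let $X_0=A$. As long as $X_i$ is nonempty, put
  $$\nu_i=\max\pcf(X_i),\qquad
  X_{i+1}=(X_i\setminus B_{\nu_i})\cup(X_i\cap Z_{\nu_i}).$$
  By (P2) and the previous paragraph, $X_{i+1}\in J_{<\nu_i}$. So the
  $\nu_i$ decrease, and $X_n=\emptyset$ for some $n<\omega$. Let
  $s=\{\nu_i:i<n\}$. Every $a\in A$ lies in $X_i\setminus X_{i+1}$ for
  some $i<n$. Then $a\in B_{\nu_i}\setminus Z_{\nu_i}$, so equality
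  holds in (\ref{upper}) for $\nu=\nu_i$. Together with (\ref{upper})
  for the other members of $s$, this proves the formula.
\end{proof}

\begin{thm}\label{general}
  Suppose that $|\pcf(A)|\leq\lambda$ and that every $\nu\in\pcf(A)$
  has an obedient narrow scale. Then
  $\K=\{N\cap\theta:N\text{ is closed}\}$ is a stationary
  $\lambda$-Kurepa family on $\theta$.
\end{thm}
\begin{proof}
  By Lemma \ref{basic}(2), every $F:\theta^{<\omega}\to\theta$ is an
  element of a closed model. So $\K$ is stationary.

  Given $x\in[\theta]^\lambda$, fix a closed $M$ with $x\sub M$. If
  $N$ is closed, then $N\cap M$ is closed and has the same trace on
  $x$ as $N$. So it suffices to count the sets $N\cap\theta$ for
  closed $N\sub M$. By Lemmas \ref{determined} and \ref{finite}, each
  of them is determined by a finite set of pairs $(\nu,\delta)$, where
  $\nu\in\pcf(A)$ and $\delta$ is the supremum of a subset of
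  $M\cap\nu$. There are only $\lambda$ such pairs.
\end{proof}

By (P3) and Lemma \ref{criteria}(3), the hypotheses of Theorem
\ref{general} hold if $\lambda^\mu=\lambda$. This recovers Theorem
\ref{known} for uncountable $\lambda$. The next two sections verify
them without that assumption.

\section{Obtaining narrow scales in ZFC}\label{sec:zfc}

We need the following consequence of club guessing, due to Shelah. It
combines Theorem 2.15 and Lemma 2.19 of \cite{am}.

\begin{thm}\label{eub}
  Let $J$ be a proper ideal on $B$, and let $\kappa$ and $\rho$ be
  regular with $|B|+\aleph_0<\kappa$ and $\kappa^{++}<\rho$. Let
  $\langle h_\xi:\xi<\rho\rangle$ be $<_J$-increasing. Suppose that
  for every $\delta<\rho$ of cofinality $\kappa^{++}$ there are a club
  $E\sub\delta$ and $\delta'\in[\delta,\rho)$ such that the pointwise
  supremum of $\{h_\xi:\xi\in E\}$ is $<_Jh_{\delta'}$. Then the
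  sequence has an exact upper bound $g$ with
  $\{a:\cf(g(a))<\kappa\}\in J$.
\end{thm}

\begin{lemma}\label{good}
  If $\mu^{+3}\leq\lambda$ and $\lambda$ is not $\mu$-critical, then
  every obedient scale is narrow.
\end{lemma}
\begin{proof}
  Let $f$ be an obedient scale for $\nu$, and write $B=B_\nu$ and
  $J=J_\nu$. By Lemma \ref{criteria}(2) it is enough to show that
  every $\alpha<\nu$ of cofinality $\lambda^+$ is good. Fix an
  increasing, continuous and cofinal $e:\lambda^+\to\alpha$, and put
  $h_\xi=f_{e(\xi)}$.

  Call a regular $\kappa$ \emph{admissible} if $\mu<\kappa$ and
  $\kappa^{++}\leq\lambda$. For instance, $\mu^+$ is admissible. Let
  $\kappa$ be admissible and let $\delta<\lambda^+$ have cofinality
  $\kappa^{++}$. With $C_{e(\delta)}$ as in Lemma \ref{exist}, the set
  $E=e^{-1}[C_{e(\delta)}]$ is club in $\delta$, and
  $$\sup_{\xi\in E}h_\xi\leq h_\delta<_Jh_{\delta+1}.$$
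  So Theorem \ref{eub} applies with $\rho=\lambda^+$. By uniqueness of
  exact upper bounds, $f\restriction\alpha$ has a single exact upper
  bound $g$ such that
  \begin{equation}\label{large}
    \{a:\cf(g(a))<\kappa\}\in J\quad\text{for every admissible }\kappa.
  \end{equation}
  We have to show that $\{a:\cf(g(a))\leq\lambda\}\in J$, since then a
  change of $g$ on this set witnesses that $\alpha$ is good.

  The following observation will be used twice.
  \begin{itemize}
  \item[$(*)$] If $Z\sub B$, $g$ is nonzero on $Z$, and
    $\prod_{a\in Z}g(a)$ has a pointwise cofinal subset $\mathcal{F}$
    of size at most $\lambda$, then $Z\in J$.
  \end{itemize}
  Indeed, extend the members of $\mathcal{F}$ by zero. Each is $<_J$
  some $f_\beta$ with $\beta<\alpha$, and one $\beta$ works for all of
  them because $\cf(\alpha)=\lambda^+$. But $f_\beta<_Jg$, so some
  member of $\mathcal{F}$ is at least $f_\beta$ at almost all points
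  of $Z$. This is only possible if $Z\in J$.

  For each $a$ at which $g(a)$ is a limit ordinal, fix an increasing
  cofinal map $c_a:\cf(g(a))\to g(a)$.

  Suppose first that $\cf([\lambda]^\mu,\sub)=\lambda$, and let
  $Z=\{a:\mu<\cf(g(a))\leq\lambda\}$. As $t$ ranges over a cofinal
  subset of $[\lambda]^\mu$, the functions
  $$a\longmapsto c_a\big(\sup(t\cap\cf(g(a)))\big)$$
  are pointwise cofinal in $\prod_{a\in Z}g(a)$. So $Z\in J$ by $(*)$,
  and (\ref{large}) for $\kappa=\mu^+$ finishes this case.

  Now suppose that $\cf([\lambda]^\mu,\sub)>\lambda$. For regular
  $\tau\in(\mu,\lambda]$ let $Z_\tau=\{a:\cf(g(a))=\tau\}$. The
  functions $a\mapsto c_a(i)$ for $i<\tau$ are pointwise cofinal in
  $\prod_{a\in Z_\tau}g(a)$, so $Z_\tau\in J$ by $(*)$. In view of
  (\ref{large}), it suffices to find an admissible $\kappa$ such that
  $\cf(g(a))$ takes only finitely many values in $[\kappa,\lambda]$.
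  Write $\lambda=\sigma^{+n}$, where $n<\omega$ and $\sigma$ is
  $\aleph_0$ or a limit cardinal.

  If $n\geq3$, take $\kappa=\sigma^{+(n-2)}$. It is regular,
  $\kappa^{++}=\lambda$, and $\kappa>\mu$ because
  $\mu^{+3}\leq\lambda$.

  If $n\leq2$, then $\mu<\sigma$ because $\mu^{+3}\leq\lambda$.
  Moreover $\cf(\sigma)>\mu$. This is clear if $\sigma$ is regular.
  Otherwise $n$ is $1$ or $2$, and it holds because $\lambda$ is not
  $\mu$-critical. So the at most $\mu$ values $\cf(g(a))$ that lie
  below $\sigma$ are bounded in $\sigma$. Take a successor cardinal
  $\kappa<\sigma$ above $\mu$ and above all of them. Then $\kappa$ is
  admissible, and the only possible values in $[\kappa,\lambda]$ are
  $\sigma$, $\sigma^+$ and $\sigma^{++}$.
\end{proof}

\begin{thm}\label{zfc}
  Let $\lambda$ be regular, $\theta=\lambda^{+\eta}$ and
  $\mu=|\eta|+\aleph_0$. If $\mu^{+3}\leq\lambda$ and $\lambda$ is not
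  $\mu$-critical, then there is a stationary $\lambda$-Kurepa family
  on $\theta$.
\end{thm}
\begin{proof}
  By (P3), $|\pcf(A)|\leq\mu^{+3}\leq\lambda$. By Lemmas \ref{exist}
  and \ref{good}, every $\nu\in\pcf(A)$ has an obedient narrow scale.
  Apply Theorem \ref{general}.
\end{proof}

Neither the $\aleph_n$ nor the weakly inaccessible cardinals are
$\mu$-critical for any $\mu$. Hence

\begin{corollary}
  There is a stationary $\lambda$-Kurepa family on $\theta$ in each of
  the following cases:
  \begin{enumerate}
  \item $\lambda=\aleph_n$ with $3\leq n<\omega$, and
    $\lambda\leq\theta<\aleph_{\omega_{n-2}}$;
  \item $\lambda$ is weakly inaccessible and
    $\lambda\leq\theta<\lambda^{+\lambda}$.
  \end{enumerate}
\end{corollary}

\section{Obtaining narrow scales with $\MM$}\label{sec:mm}

For $\lambda=\aleph_1$ there is no admissible $\kappa$. Stationary
reflection can be used instead, as in \cite{sv}. A set $S$
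\emph{reflects} at $\delta$ if $S\cap\delta$ is stationary in
$\delta$.

\begin{lemma}\label{reflection}
  Suppose that for every family of at most $\lambda$ stationary
  subsets of $\{\xi<\lambda^+:\cf(\xi)=\omega\}$ there is
  $\delta<\lambda^+$ with $\cf(\delta)>\mu$ at which all of them
  reflect. Then every obedient scale is narrow.
\end{lemma}
\begin{proof}
  Let $f$ be an obedient scale for $\nu$. We verify Lemma
  \ref{criteria}(1). Let $|b|\leq\lambda$, let $\alpha\leq\nu$ have
  cofinality $\lambda^+$, and fix an increasing, continuous and
  cofinal $e:\lambda^+\to\alpha$. For $\xi<\lambda^+$, $a\in B_\nu$
  and $v\leq\otp(b)$, put
  \begin{align*}
    t_\xi(a)&=\otp\big(b\cap f_{e(\xi)}(a)\big),\\
    S_{a,v}&=\{\xi<\lambda^+:\cf(\xi)=\omega\text{ and }t_\xi(a)=v\}.
  \end{align*}
  There are at most $\lambda$ sets $S_{a,v}$. Choose a club
  $D\sub\lambda^+$ disjoint from the nonstationary ones. Choose
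  $\delta<\lambda^+$ with $\cf(\delta)>\mu$ at which all the
  stationary ones reflect. With $C_{e(\delta)}$ as in Lemma
  \ref{exist}, the set $E=e^{-1}[C_{e(\delta)}]$ is club in $\delta$.

  Let $\xi\in D$ have cofinality $\omega$, and let $a\in B_\nu$. The
  set $S_{a,t_\xi(a)}$ contains $\xi$, so it is stationary and meets
  $E$ in some $\zeta$. Then $t_\xi(a)=t_\zeta(a)\leq t_\delta(a)$.
  This means that
  \begin{equation}\label{cut}
    b\cap f_{e(\xi)}(a)\sub f_{e(\delta)}(a).
  \end{equation}

  Now suppose that $\ran(y)\sub b$ and $\rk_f(y)<\alpha$. Choose
  $\xi\in D$ of cofinality $\omega$ with $e(\xi)\geq\rk_f(y)$. Then
  $y<_{J_\nu}f_{e(\xi)}$, and (\ref{cut}) yields
  $y<_{J_\nu}f_{e(\delta)}$. So $\Gamma_f(b)\cap\alpha$ is bounded by
  $e(\delta)$.
\end{proof}

\begin{thm}\label{mm}
  Under $\MM$, every uncountable cardinal $\theta<\aleph_{\omega_1}$
  carries a stationary $\aleph_1$-Kurepa family.
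\end{thm}
\begin{proof}
  Here $\lambda=\aleph_1$ and $\mu=\aleph_0$. We use two consequences
  of $\MM$ from \cite{fms}. First, any $\aleph_1$ stationary subsets
  of $\{\xi<\omega_2:\cf(\xi)=\omega\}$ reflect at a common point of
  cofinality $\omega_1$. Second, $\kappa^{\aleph_1}=\kappa$ for all
  regular $\kappa\geq\aleph_2$.

  By the first and Lemmas \ref{exist} and \ref{reflection}, every
  $\nu\in\pcf(A)$ has an obedient narrow scale. By the second,
  $|\prod A|\leq\theta^+$. So $\pcf(A)$ consists of cardinals
  $\leq\theta^+$ and is countable. Apply Theorem \ref{general}.
\end{proof}

\section{The remaining cases}\label{sec:rest}

We return to the special case in Question \ref{question}, so
$\lambda=\aleph_1$ and $\theta=\aleph_\omega$.

\begin{thm}\label{counter}
  Let $A=\{\aleph_n:2\leq n<\omega\}$. If there is no cofinal
  $\aleph_1$-Kurepa family on $\aleph_\omega$, then either
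  $|\pcf(A)|\geq\aleph_2$, or there is $\nu\in\pcf(A)$ such that every
  scale for $\nu$ has stationarily many bad points of cofinality
  $\omega_2$.
\end{thm}
\begin{proof}
  Suppose that both alternatives fail. Fix $\nu\in\pcf(A)$ and an
  obedient scale $f$ for $\nu$. Any two scales for $\nu$ are cofinally
  interleaved below each point of some club, and so have the same
  exact upper bounds at these points. Hence there is a club
  $E\sub\nu$ all of whose points of cofinality $\omega_2$ are good for
  $f$.

  Let $e:\nu\to E$ be the increasing enumeration and put
  $f'_\alpha=f_{e(\alpha)}$. Then $f'$ is a scale for $\nu$. It is
  obedient, because for $\delta$ of cofinality $\omega_1$ the minimum
  in (\ref{obedient}) at $e(\delta)$ is attained on a club contained
  in $E$. Every $\alpha<\nu$ of cofinality $\omega_2$ is good for
  $f'$, so $f'$ is narrow by Lemma \ref{criteria}(2). Theorem
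  \ref{general} now gives a cofinal $\aleph_1$-Kurepa family on
  $\aleph_\omega$.
\end{proof}

We know of no model in which either alternative holds. The first
would be a strong failure of Shelah's pcf conjecture. By the proof of
Lemma \ref{reflection} and Theorem \ref{general}, a counterexample
with $|\pcf(A)|\leq\aleph_1$ must also violate simultaneous stationary
reflection at $\omega_2$.

Finally we record the familiar obstruction coming from Chang's
Conjecture, which also motivates the question in \cite{bclmvv}.

\begin{remark}\label{obstruction}
  If $\cf(\theta)\leq\lambda<\theta$ and
  $(\theta^+,\theta)\chang(\lambda^+,\lambda)$, then there is no
  cofinal $\lambda$-Kurepa family on $\theta$.
\end{remark}
\begin{proof}
  Since $\cf(\theta)\leq\lambda<\theta$, a cofinal subset of
  $[\theta]^\lambda$ has distinct members $K_\alpha$ for
  $\alpha<\theta^+$. Let
  $d(\alpha,\beta)=\min(K_\alpha\bigtriangleup K_\beta)$ for
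  $\alpha<\beta$. Chang's Conjecture gives $X\sub\theta^+$ of size
  $\lambda^+$ and $x\in[\theta]^\lambda$ such that $d$ maps the pairs
  from $X$ into $x$. The sets $K_\alpha\cap x$ for $\alpha\in X$ are
  distinct.
\end{proof}

Thus Theorem \ref{mm} strengthens the result of \cite{sv} that $\MM$
refutes $(\aleph_{\omega+1},\aleph_\omega)\chang(\aleph_2,\aleph_1)$.
Remark \ref{obstruction} also explains our restriction to regular
$\lambda$. Relative to large cardinals,
$(\aleph_{\omega\cdot2+1},\aleph_{\omega\cdot2})\chang
(\aleph_{\omega+1},\aleph_\omega)$ is consistent \cite{eh}, and then
$\aleph_{\omega\cdot2}$ carries no cofinal $\aleph_\omega$-Kurepa
family.

\begin{thebibliography}{99}

\bibitem{am} U.~Abraham and M.~Magidor, \emph{Cardinal arithmetic},
  in: Handbook of Set Theory, Springer, 2010, 1149--1227.

\bibitem{bclmvv} D.~Basak, M.~Casarosa, C.~Lambie-Hanson, P.~Marun,
  B.~Veli\v{c}kovi\'c and A.~Vignati, \emph{Higher derived limits,
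  Kurepa families and Chang's Conjecture}, arXiv:2611.18011.

\bibitem{cfm} J.~Cummings, M.~Foreman and M.~Magidor, \emph{Canonical
  structure in the universe of set theory: part one}, Ann. Pure Appl.
  Logic 129 (2004), 211--243.

\bibitem{eh} M.~Eskew and Y.~Hayut, \emph{Global Chang's Conjecture
  and singular cardinals}, Eur. J. Math. 7 (2021), 435--463.

\bibitem{fms} M.~Foreman, M.~Magidor and S.~Shelah, \emph{Martin's
  Maximum, saturated ideals, and non-regular ultrafilters. Part I},
  Ann. of Math. 127 (1988), 1--47.

\bibitem{fk} S.-D.~Friedman and J.~Krueger, \emph{Thin stationary sets
  and disjoint club sequences}, Trans. Amer. Math. Soc. 359 (2007),
  2407--2420.

\bibitem{jk} H.~Jakob and J.~Krueger, \emph{The consistency of
  $\mathsf{CH}+\neg\mathsf{SC}$}, arXiv:2612.44255.

\bibitem{kms} M.~Kojman, D.~Milovich and S.~Spadaro, \emph{Noetherian
  type in topological products}, Israel J. Math. 202 (2014), 195--225.

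\bibitem{lms} J.-P.~Levinski, M.~Magidor and S.~Shelah, \emph{Chang's
  conjecture for $\aleph_\omega$}, Israel J. Math. 69 (1990),
  161--172.

\bibitem{sv} A.~Sharon and M.~Viale, \emph{Some consequences of
  reflection on the approachability property}, Trans. Amer. Math. Soc.
  362 (2010), 4201--4212.

\bibitem{shelah} S.~Shelah, \emph{Cardinal Arithmetic}, Oxford Logic
  Guides 29, Oxford University Press, 1994.

\bibitem{walks} S.~Todorcevic, \emph{Walks on Ordinals and Their
  Characteristics}, Progress in Mathematics 263, Birkh\"auser, 2007.

\end{thebibliography}

\end{document}
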